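\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,dsfont}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Ombar}{\overline\Omega}
\newcommand{\Ombarinf}{\overline\Omega\times[0,\infty)}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ds}{\,\mathrm{d}s}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the strong convergence of weighted gradients
for the heat equation with integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
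Consider classical solutions of
\[
  v_{jt}=\Delta v_j-\kappa v_j+f_j(x,t)
\]
under homogeneous Neumann boundary conditions in a smooth, bounded domain.
Fuest proved that truncated and weighted gradients of $v_j$ converge strongly
in $L^2$ if the initial data converge strongly and the sources converge weakly
in $L^1$.

We give a short proof of this theorem. It uses neither a regularization in time
nor weak limits of gradients. Instead, we apply the chain rule to $v_j-v_i$ and
to $\psi(v_i)+\psi(v_j)$, where $\psi''$ is the square of the weight. This shows
that the squared weighted gradients are uniformly integrable, and Vitali's
theorem concludes the proof. The extension to general convex $\psi$ takes only a
few more lines.

\medskip\noindent
\textbf{AMS Classification (2020):} 35K05 (primary); 35A35, 35B45, 35K20 (secondary)
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The convergence theorems}
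Throughout, $\Omega\subset\R^n$, $n\in\N$, is a bounded domain with smooth
boundary and $\kappa\in\R$. We study sequences of solutions to
\begin{equation}\label{prob}
  \begin{cases}
    v_{jt}=\Delta v_j-\kappa v_j+f_j(x,t) & \text{in }\Omega\times(0,\infty),\\
    \partial_\nu v_j=0 & \text{on }\partial\Omega\times(0,\infty),\\
    v_j(\cdot,0)=v_{0j} & \text{in }\Omega
  \end{cases}
\end{equation}
whose data are controlled only in $L^1$. Such sequences arise as the signal
components in approximations of chemotaxis systems. The taxis term pairs a
weighted gradient of $v_j$ with a factor that converges only weakly in $L^2$, so
one needs the former to converge strongly. This is provided by the following
result of Fuest \cite[Theorem~1.1]{Fuest}, who used it to construct global
generalized solutions of three such systems.

\begin{theorem}\label{th:main}
For $j\in\N$, let $v_j\in C^0(\Ombarinf)\cap C^{2,1}(\Ombar\times(0,\infty))$
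solve \eqref{prob} classically with data $v_{0j}\in C^0(\Ombar)$ and
$f_j\in C^0(\Ombarinf)$. Assume that
\begin{equation}\label{eq:data}
  v_{0j}\to v_0\quad\text{in }L^1(\Omega)
  \qquad\text{and}\qquad
  f_j\rightharpoonup f\quad\text{in }L^1_\loc(\Ombarinf).
\end{equation}
Then exactly one $v\in L^1_\loc([0,\infty);W^{1,1}(\Omega))$ satisfies
\begin{equation}\label{eq:weak}
  -\int_0^\infty\!\!\int_\Omega v\varphi_t-\int_\Omega v_0\varphi(\cdot,0)
  =\int_0^\infty\!\!\int_\Omega
   \big(-\nabla v\cdot\nabla\varphi-\kappa v\varphi+f\varphi\big)
\end{equation}
for all $\varphi\in C_c^\infty(\Ombarinf)$, and as $j\to\infty$,
\begin{alignat}{2}
  v_j&\to v &\quad&\text{in }L^1_\loc(\Ombarinf),\label{c:v}\\
  \nabla v_j&\to\nabla v &&\text{in }L^\lambda_\loc(\Ombarinf)
    \text{ for all }\lambda\in[1,\tfrac{n+2}{n+1}),\label{c:grad}\\
  \one_{\{|v_j|\le k\}}\nabla v_j&\to\one_{\{|v|\le k\}}\nabla v
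    &&\text{in }L^2_\loc(\Ombarinf)\text{ for all }k\in\N,\label{c:trunc}\\
  (1+|v_j|)^{-r}\nabla v_j&\to(1+|v|)^{-r}\nabla v
    &&\text{in }L^2_\loc(\Ombarinf)\text{ for all }r>\tfrac12.\label{c:weight}
\end{alignat}
In particular, each limit belongs to the space indicated. Along a subsequence,
$v_j\to v$ and $\nabla v_j\to\nabla v$ also hold a.e.\ in
$\Omega\times(0,\infty)$.
\end{theorem}

\begin{remark}
Our index $j$ labels the null sequence of parameters $\varepsilon$ in
\cite{Fuest}. There, \eqref{c:v}--\eqref{c:weight} are stated along a
subsequence, and \eqref{c:v} is printed without the subscript ``loc''. The local
statement is the one proved in \cite[Lemma~3.2]{Fuest}; the global one fails for
$v_j\equiv 1/j$ and $f_j\equiv\kappa/j$.
\end{remark}

The purpose of this note is to give a simpler proof of Theorem~\ref{th:main}.
As a by-product, we obtain the following version of \cite[Theorem~1.3]{Fuest},
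which admits larger weights when more is known about the data.

\begin{theorem}\label{th:convex}
In the setting of Theorem~\ref{th:main}, let $I\subset\R$ be an interval
containing the ranges of all $v_j$, and let $0\le\psi\in C^2(I)$ be convex.
Assume that for all $T,h>0$,
\begin{enumerate}
\item $v_j$ and $\psi''(v_j)$ are bounded on
  $\{\psi(v_j)\le h\}\cap(\Omega\times(0,T))$, uniformly in $j$, and
\item $(\psi(v_{0j}))_j$ and $(\psi'(v_j)(f_j-\kappa v_j))_j$ are uniformly
  integrable on $\Omega$ and on $\Omega\times(0,T)$, respectively.
\end{enumerate}
Then $(\psi(v_j))_j$ and $(\psi''(v_j)|\nabla v_j|^2)_j$ are uniformly
integrable on $\Omega\times(0,T)$ for all $T>0$. If $v\in I$ a.e., so that
$\psi(v)$ is defined, then
\begin{alignat*}{2}
  \psi(v_j)&\to\psi(v)&\quad&\text{in }L^1_\loc(\Ombarinf),\\
  \psi''(v_j)^{1/2}\nabla v_j&\to\psi''(v)^{1/2}\nabla v
    &&\text{in }L^2_\loc(\Ombarinf).
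\end{alignat*}
\end{theorem}

The proof in \cite{Fuest} is carried out for $\kappa=0$. In that case, (i) and
(ii) follow from the assumptions made there, which include strong $L^1$
convergence of both sequences in (ii).

\subsection{Idea of the proof}
The convergences \eqref{c:v} and \eqref{c:grad} can be read off from the
variation-of-constants formula. By Vitali's theorem, it then suffices to prove
that the functions
\[
  D(v_j):=(1+|v_j|)^{-2r}|\nabla v_j|^2
\]
are uniformly integrable.

To see this, we compare $v_j$ with one fixed, late member $v_i$ of the sequence.
Take $\psi$ with $\psi''(s)=(1+|s|)^{-2r}$ and $\psi(0)=\psi'(0)=0$, and set
\[
  w:=\psi(v_i)+\psi(v_j).
\]
This function solves a heat equation with uniformly integrable data in which
$D(v_j)$ appears as an absorption term. Therefore $D(v_j)$ has little mass where
$w$ is large. Elsewhere, \emph{both} $v_i$ and $v_j$ are bounded, so that
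$D(v_j)$ is at most a constant times $D(v_i)+D(v_j-v_i)$. The first summand is a
fixed integrable function, and the second is small in $L^1$.

Section~\ref{sec:est} contains the two estimates needed for this argument.
Theorems~\ref{th:main} and~\ref{th:convex} are proved in Sections~\ref{sec:main}
and~\ref{sec:convex}, and earlier methods are discussed at the start of
Subsection~\ref{sec:ui}. No result of \cite{Fuest} is used.

\section{Two estimates for the heat equation with integrable sources}\label{sec:est}
We write $s_+:=\max\{s,0\}$. A family $(u_\alpha)$ of functions on a set of
finite measure is \emph{uniformly integrable} if
\[
  \sup_\alpha\int(|u_\alpha|-N)_+\to0\qquad\text{as }N\to\infty.
\]
Equivalently, it is bounded in $L^1$ and $\sup_\alpha\int_E|u_\alpha|\to0$ as
$|E|\to0$. This property is preserved under sums and pointwise domination.
Weakly convergent sequences in $L^1$ have it (Dunford--Pettis). If
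$1\le p<\infty$, $u_j\to u$ a.e.\ and $(|u_j|^p)_j$ is uniformly integrable,
then $u\in L^p$ and $u_j\to u$ in $L^p$ (Vitali).

Fix $T>0$ and put $Q:=\Omega\times(0,T)$ and $Hz:=z_t-\Delta z$. Level sets are
taken within $Q$. We work in the vector space
\[
  \Z:=\big\{z\in C^0(\Ombar\times[0,T])\cap C^{2,1}(\Ombar\times(0,T]):
  \partial_\nu z=0\text{ on }\partial\Omega\times(0,T],\ Hz\in L^1(Q)\big\}.
\]
Our first tool is the integrated chain rule.

\begin{lemma}\label{lm:chain}
Let $z\in\Z$, and let $\psi$ be a convex $C^2$ function on an interval
containing the range of $z$. Then $\psi''(z)|\nabla z|^2\in L^1(Q)$,
$\psi(z)\in\Z$,
\begin{equation}\label{eq:chain}
  H(\psi(z))+\psi''(z)|\nabla z|^2=\psi'(z)Hz\qquad\text{in }Q,
\end{equation}
and for all $t\in(0,T]$,
\begin{equation}\label{eq:energy}
  \int_\Omega\psi(z(\cdot,t))+\int_0^t\!\!\int_\Omega\psi''(z)|\nabla z|^2
  =\int_\Omega\psi(z(\cdot,0))+\int_0^t\!\!\int_\Omega\psi'(z)Hz.
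\end{equation}
\end{lemma}
\begin{proof}
The chain rule gives \eqref{eq:chain} and $\partial_\nu\psi(z)=0$. We integrate
\eqref{eq:chain} over $\Omega\times(\tau,t)$ and let $\tau\searrow0$, using
monotone convergence on the left and boundedness of $\psi'(z)$ on the right.
This yields \eqref{eq:energy}, whose right-hand side is finite. Hence
$\psi''(z)|\nabla z|^2$ is integrable, and by \eqref{eq:chain} so is
$H(\psi(z))$.
\end{proof}

The second tool says that an absorption term has little mass where the solution
is large.

\begin{lemma}\label{lm:tail}
Let $(w_\alpha)$ be a family of nonnegative functions in $\Z$ with
\[
  Hw_\alpha+D_\alpha=F_\alpha\quad\text{and}\quad D_\alpha\ge0\qquad\text{in }Q,
\]
where $(w_\alpha(\cdot,0))$ and $(F_\alpha)$ are uniformly integrable on
$\Omega$ and $Q$, respectively. Then $(w_\alpha)$ is uniformly integrable on
$Q$, and
\[
  \sup_\alpha\int_{\{w_\alpha>h\}}D_\alpha\to0\qquad\text{as }h\to\infty.
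\]
\end{lemma}
\begin{proof}
By \eqref{eq:energy} with $\psi(s)=s$, we have
$\int_\Omega w_\alpha(\cdot,t)\le\int_\Omega w_\alpha(\cdot,0)+\int_Q|F_\alpha|\le c$
with $c$ independent of $\alpha$ and $t$. Thus $|\{w_\alpha>h\}|\le cT/h$ for
$h>0$.

Now choose a convex $\Phi\in C^2(\R)$ with $\Phi=0$ on $(-\infty,h]$ and
$\Phi'=1$ on $[2h,\infty)$. Then
$\one_{(2h,\infty)}\le\Phi'\le\one_{(h,\infty)}$ and
$(s-2h)_+\le\Phi(s)\le(s-h)_+$. Applying \eqref{eq:energy} to $\Phi$ and
dropping the nonnegative gradient term, we find
\[
  \int_\Omega(w_\alpha(\cdot,t)-2h)_+
  +\int_0^t\!\!\int_\Omega\one_{\{w_\alpha>2h\}}D_\alpha
  \le\int_\Omega(w_\alpha(\cdot,0)-h)_+ +\int_{\{w_\alpha>h\}}|F_\alpha|
\]
for all $t\in(0,T]$. As $h\to\infty$, the right-hand side tends to $0$ uniformly
in $\alpha$. This proves both claims.
\end{proof}

\section{Weakly convergent sources: proof of Theorem~\ref{th:main}}\label{sec:main}
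In this section we assume the hypotheses of Theorem~\ref{th:main}. As before,
$T>0$ is arbitrary.

\subsection{The limit function}
We use three standard facts about the Neumann heat semigroup, stated for
$S(t):=e^{-\kappa t}e^{t\Delta}$. First, $S(t)$ has a kernel $G(x,y,t)$ which is
smooth on $\Ombar\times\Ombar\times(0,\infty)$. Second, classical solutions of
\eqref{prob} obey the variation-of-constants formula
\[
  v_j(\cdot,t)=S(t)v_{0j}+\int_0^tS(t-s)f_j(\cdot,s)\ds.
\]
Third, for $\lambda\in[1,\infty]$ there is $C=C(\Omega,\kappa,\lambda,T)$ such
that
\begin{equation}\label{eq:smooth}
  \|S(t)u\|_{W^{1,\lambda}(\Omega)}\le a(t)\|u\|_{L^1(\Omega)},
  \qquad a(t):=Ct^{-\frac12-\frac n2(1-\frac1\lambda)},
\end{equation}
for all $u\in L^1(\Omega)$ and $t\in(0,T]$. This is the usual $L^p$--$L^q$
estimate \cite[Lemma~1.3 (i), (ii)]{Winkler}, applied after splitting off the
mean of $u$; see also \cite[Lemma~2.1]{Cao}.

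We define
\[
  v(\cdot,t):=S(t)v_0+\int_0^tS(t-s)f(\cdot,s)\ds,\qquad t>0.
\]
The next lemma is a form of the classical compactness of the solution operator
on $L^1$ (cf.\ \cite{BarasPierre}).

\begin{lemma}\label{lm:limit}
Let $\lambda\in[1,\frac{n+2}{n+1})$ and
$Y:=L^\lambda((0,T);W^{1,\lambda}(\Omega))$. Then $v_j,v\in Y$ and $v_j\to v$ in
$Y$.
\end{lemma}
\begin{proof}
The bound on $\lambda$ says precisely that $a\in L^\lambda((0,T))$. Hence
$v_j,v\in Y$ by \eqref{eq:smooth} and Young's convolution inequality. For
$\delta\in(0,T)$, let
\[
  B_j(x,t):=\int_0^{(t-\delta)_+}\!\!\int_\Omega
  G(x,y,t-s)\,(f_j-f)(y,s)\,\mathrm{d}y\ds.
\]
Both $G$ and $\nabla_xG$ are bounded on $\Ombar\times\Ombar\times[\delta,T]$.
Since $f_j-f\rightharpoonup0$ in $L^1(Q)$, the functions $B_j$ and $\nabla B_j$
are therefore uniformly bounded and tend to $0$ pointwise in $Q$. Thus
$B_j\to0$ in $Y$. For the remainder, \eqref{eq:smooth} and Young's inequality
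give
\[
  \|v_j-v-B_j\|_Y
  \le\|a\|_{L^\lambda((0,T))}\|v_{0j}-v_0\|_{L^1(\Omega)}
  +\|a\|_{L^\lambda((0,\delta))}\sup_{i\in\N}\|f_i-f\|_{L^1(Q)}.
\]
It remains to let $j\to\infty$ and then $\delta\searrow0$.
\end{proof}

Uniqueness follows from the usual duality argument, as in \cite{Fuest}.

\begin{lemma}\label{lm:weak}
The function $v$ is the only element of $L^1_\loc([0,\infty);W^{1,1}(\Omega))$
which satisfies \eqref{eq:weak} for all $\varphi\in C_c^\infty(\Ombarinf)$.
\end{lemma}
\begin{proof}
Integration by parts shows \eqref{eq:weak} for $(v_j,v_{0j},f_j)$ in place of
$(v,v_0,f)$. We may pass to the limit by \eqref{eq:data} and
Lemma~\ref{lm:limit} with $\lambda=1$.

Let $z$ be the difference of two solutions and let $\zeta\in C_c^\infty(Q)$. The
backward problem
\[
  -\varphi_t-\Delta\varphi+\kappa\varphi=\zeta,\qquad
  \partial_\nu\varphi=0,\qquad\varphi(\cdot,T)=0
\]
has smooth data satisfying the compatibility conditions of every order, and
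hence a solution $\varphi\in C^\infty(\Ombar\times[0,T])$
\cite[Theorem~IV.5.3]{LSU}. It vanishes near $t=T$, so its extension by zero is
admissible in \eqref{eq:weak}. One more integration by parts in space gives
$\int_Qz\zeta=0$. As $\zeta$ and $T$ are arbitrary, $z=0$.
\end{proof}

\begin{remark}
The $L^2$ statements need more than these smoothing properties. Let $\Omega$ be
the unit disc, $\kappa=0$ and $v_j(x,t):=\zeta(jx)$, where
$0\not\equiv\zeta\in C_c^\infty(\Omega)$ is extended by zero and $|\zeta|\le1$.
The sources $f_j=-\Delta v_j$ are bounded in $L^1(Q)$ and tend to $0$
weakly-$*$ as measures, and \eqref{c:v} and \eqref{c:grad} hold with $v=0$. But
$\int_\Omega|\nabla v_j|^2$ does not depend on $j$, so \eqref{c:trunc} and
\eqref{c:weight} fail. What is missing here is uniform integrability of
$(f_j)_j$, which we exploit next.
\end{remark}

\subsection{Uniform integrability of the weighted energy densities}\label{sec:ui}
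Strong convergence of truncations is a central step in the theory of parabolic
equations with $L^1$ data, and several proofs are known. Fuest
\cite[Lemmas~3.6--3.8]{Fuest} follows Porretta \cite{Porretta}. The truncated
limit is regularized in time as proposed by Landes \cite{Landes} and inserted
into a nested truncation, which serves as a test function. Four parameters are
then sent to their limits in turn, and \eqref{c:weight} is deduced from
\eqref{c:trunc} by a further argument. Time regularization remains in use in
recent work such as \cite{LiLiXu}. A different route, through a kinetic
formulation, is due to Pierre and Vovelle \cite{PierreVovelle}.

Closest to our proof is the method of Blanchard \cite{Blanchard} and of
Blanchard and Murat \cite{BlanchardMurat}; see \cite[Lemma~6.3]{SZ} for a
stochastic version. They avoid time regularization by comparing two approximate
solutions, and Step~1 below is their idea. The main work in that method concerns
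the set where one solution lies below the truncation level and the other above
it. This set is subdivided, and the pieces are treated by weak convergence
arguments and additional estimates.

Here that work is replaced by one application of Lemma~\ref{lm:tail} to
$\psi(v_i)+\psi(v_j)$, in which all gradient terms have the favorable sign. The
ingredients have precedents. Estimates on level sets like Lemma~\ref{lm:tail}
go back at least to Boccardo and Gallou\"et \cite{BoccardoGallouet}, and Pierre
\cite{Pierre} truncates sums of components in reaction--diffusion systems in
order to bound all of them at once. Unlike the methods of
\cite{Blanchard,BlanchardMurat,Porretta,PierreVovelle}, which cover nonlinear
operators, our argument relies on the linearity of $H$.

\begin{lemma}\label{lm:ui}
For every $r>\frac12$, the sequence $((1+|v_j|)^{-2r}|\nabla v_j|^2)_j$ is
uniformly integrable on $Q$.
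\end{lemma}
\begin{proof}
Define $\psi\in C^2(\R)$ by $\psi''(s)=(1+|s|)^{-2r}$ and $\psi(0)=\psi'(0)=0$.
With $L:=\frac1{2r-1}$, we have
\[
  |\psi'(s)|\le\min\{L,|s|\},\qquad 0\le\psi(s)\le L|s|,\qquad
  \psi(s)\to\infty\text{ as }|s|\to\infty.
\]
By \eqref{eq:data} and Lemma~\ref{lm:limit}, the functions
$g_j:=Hv_j=f_j-\kappa v_j$ converge weakly in $L^1(Q)$, so they are uniformly
integrable. In particular, $v_j\in\Z$. For $z\in\Z$ we write
$D(z):=\psi''(z)|\nabla z|^2$, which is integrable by Lemma~\ref{lm:chain}.

\emph{Step 1: the difference.} For every $N>0$, \eqref{eq:energy} with
$z=v_j-v_i$ gives
\[
  \int_QD(v_j-v_i)\le L\int_\Omega|v_{0j}-v_{0i}|+N\int_Q|v_j-v_i|
  +L\int_Q(|g_j-g_i|-N)_+.
\]
The last term is small for large $N$, uniformly in $i$ and $j$. For fixed $N$,
the other two tend to $0$ as $i,j\to\infty$. Hence
\begin{equation}\label{eq:diff}
  \int_QD(v_j-v_i)\to0\qquad\text{as }i,j\to\infty.
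\end{equation}

\emph{Step 2: the sum.} By Lemma~\ref{lm:chain}, the nonnegative function
$w_{ij}:=\psi(v_i)+\psi(v_j)$ belongs to $\Z$ and solves
\[
  Hw_{ij}+D(v_i)+D(v_j)=\psi'(v_i)g_i+\psi'(v_j)g_j.
\]
The right-hand side is dominated by $L(|g_i|+|g_j|)$, and
$w_{ij}(\cdot,0)\le L(|v_{0i}|+|v_{0j}|)$. Thus Lemma~\ref{lm:tail} applies with
$\alpha=(i,j)$. Given $\eta>0$, it provides $h>0$ such that
\begin{equation}\label{eq:sum}
  \int_{\{w_{ij}>h\}}D(v_j)\le\eta\qquad\text{for all }i,j\in\N.
\end{equation}

\emph{Step 3: conclusion.} Choose $K$ such that $\psi(s)\le h$ implies
$|s|\le K$, and set $c:=2(1+2K)^{2r}$. On $\{w_{ij}\le h\}$ we have
$|v_i|\le K$ and $|v_j-v_i|\le2K$, and therefore
\begin{equation}\label{eq:pw}
  D(v_j)\le|\nabla v_j|^2\le2|\nabla v_i|^2+2|\nabla(v_j-v_i)|^2
  \le cD(v_i)+cD(v_j-v_i).
\end{equation}
Since $c$ does not depend on $i$ or $j$, \eqref{eq:diff} allows us to fix $i$
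with $c\int_QD(v_j-v_i)\le\eta$ for all $j\ge i$. Now \eqref{eq:sum} and
\eqref{eq:pw} yield
\[
  \int_Q(D(v_j)-N)_+\le\int_Q(cD(v_i)-N)_+ +2\eta
  \qquad\text{for all }j\ge i\text{ and }N>0.
\]
As the finitely many functions $D(v_1),\dots,D(v_i)$ are integrable, it follows
that $\sup_{j\in\N}\int_Q(D(v_j)-N)_+\le3\eta$ for all large $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemmas~\ref{lm:limit} and~\ref{lm:weak} give the assertion on \eqref{eq:weak} as
well as \eqref{c:v} and \eqref{c:grad}. Consequently, every subsequence has a
further subsequence along which $v_j\to v$ and $\nabla v_j\to\nabla v$ a.e.\ in
$\Omega\times(0,\infty)$.

Along it, \eqref{c:weight} holds pointwise a.e. So does \eqref{c:trunc}: on
$\{|v|\ne k\}$ the indicator functions converge a.e., and on $\{|v|=k\}$ we have
$\nabla v_j\to\nabla v=0$ a.e., because the gradient of a $W^{1,1}$ function
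vanishes a.e.\ on each of its level sets. Moreover,
\begin{equation}\label{eq:dom}
  \one_{\{|v_j|\le k\}}|\nabla v_j|^2\le(1+k)^2\,(1+|v_j|)^{-2}|\nabla v_j|^2,
\end{equation}
so by Lemma~\ref{lm:ui} the squared moduli of the left-hand sides of both
\eqref{c:trunc} and \eqref{c:weight} are uniformly integrable on $Q$. Vitali's
theorem shows that the limits belong to $L^2(Q)$ and that the convergence takes
place in $L^2(Q)$. Since the limits do not depend on the subsequence and $T$ is
arbitrary, \eqref{c:trunc} and \eqref{c:weight} hold for the whole sequence.
\end{proof}

\section{General convex functions: proof of Theorem~\ref{th:convex}}\label{sec:convex}
As in \cite[Section~4]{Fuest}, we use the equation for $\psi(v_j)$ and treat
large and small values of this function separately. Lemma~\ref{lm:tail} takes
the place of the refined de la Vall\'ee Poussin theorem, the Young-type
inequality and the Gronwall argument employed there.

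\begin{proof}[Proof of Theorem~\ref{th:convex}]
Fix $T>0$ and put $D_j:=\psi''(v_j)|\nabla v_j|^2$. By Lemma~\ref{lm:chain} and
(ii), Lemma~\ref{lm:tail} applies to $w_j:=\psi(v_j)$. Thus $(\psi(v_j))_j$ is
uniformly integrable on $Q$, and for $\eta>0$ there is $h>0$ with
$\int_{\{w_j>h\}}D_j\le\eta$ for all $j$. By (i), there are $k\in\N$ and $c>0$
such that $D_j\le c\one_{\{|v_j|\le k\}}|\nabla v_j|^2$ on $\{w_j\le h\}$ for
all $j$. Hence
\[
  \int_Q(D_j-N)_+\le\eta+\int_Q\big(c\one_{\{|v_j|\le k\}}|\nabla v_j|^2-N\big)_+.
\]
By \eqref{eq:dom} and Lemma~\ref{lm:ui}, the last integral tends to $0$ as
$N\to\infty$, uniformly in $j$. So $(D_j)_j$ is uniformly integrable as well.

If $v\in I$ a.e., then by continuity of $\psi$ and $\psi''$ both asserted
convergences hold a.e.\ along any subsequence on which $v_j$ and $\nabla v_j$
converge a.e. We conclude by Vitali's theorem as in the proof of
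Theorem~\ref{th:main}.
\end{proof}

\begin{remark}
The condition $v\in I$ a.e.\ is automatic if $\psi$ tends to $\infty$ at each
finite endpoint of $I$ that does not belong to $I$. This follows from Fatou's
lemma and the $L^1$ bound for $\psi(v_j)$. It covers the choice
$\psi(s)=-\ln(s/M)$ on $I=(0,M]$ made in \cite[Section~7]{Fuest}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BarasPierre} P.~Baras and M.~Pierre.
Probl\`emes paraboliques semi-lin\'eaires avec donn\'ees mesures.
\emph{Applicable Anal.} 18 (1984), 111--149.

\bibitem{Blanchard} D.~Blanchard.
Truncations and monotonicity methods for parabolic equations.
\emph{Nonlinear Anal.} 21 (1993), 725--743.

\bibitem{BlanchardMurat} D.~Blanchard and F.~Murat.
Renormalised solutions of nonlinear parabolic problems with $L^1$ data:
existence and uniqueness.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 127 (1997), 1137--1152.

\bibitem{BoccardoGallouet} L.~Boccardo and T.~Gallou\"et.
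Non-linear elliptic and parabolic equations involving measure data.
\emph{J. Funct. Anal.} 87 (1989), 149--169.

\bibitem{Cao} X.~Cao.
Global bounded solutions of the higher-dimensional Keller--Segel system under
smallness conditions in optimal spaces.
\emph{Discrete Contin. Dyn. Syst.} 35 (2015), 1891--1904. arXiv:1405.6666.

\bibitem{Fuest} M.~Fuest.
Strong convergence of weighted gradients in parabolic equations and applications
to global generalized solvability of cross-diffusive systems.
arXiv:2202.00317 (2022).

\bibitem{LSU} O.~A. Lady\v{z}enskaja, V.~A. Solonnikov and N.~N. Ural'ceva.
\emph{Linear and Quasi-linear Equations of Parabolic Type}.
American Mathematical Society, Providence, 1968.

\bibitem{Landes} R.~Landes.
On the existence of weak solutions for quasilinear parabolic initial-boundary
value problems.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 89 (1981), 217--237.

\bibitem{LiLiXu} S.~Li, S.~Li and S.~Xu.
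Renormalized solution for the nonlinear parabolic problem with lower order terms.
arXiv:2605.01877 (2026).

\bibitem{Pierre} M.~Pierre.
Weak solutions and supersolutions in $L^1$ for reaction-diffusion systems.
\emph{J. Evol. Equ.} 3 (2003), 153--168.

\bibitem{PierreVovelle} M.~Pierre and J.~Vovelle.
A kinetic approach in nonlinear parabolic problems with $L^1$-data.
\emph{Z. Anal. Anwend.} 31 (2012), 307--334.

\bibitem{Porretta} A.~Porretta.
Existence results for nonlinear parabolic equations via strong convergence of
truncations.
\emph{Ann. Mat. Pura Appl. (4)} 177 (1999), 143--172.

\bibitem{SZ} N.~Sapountzoglou and A.~Zimmermann.
Well-posedness of renormalized solutions for a stochastic $p$-Laplace equation
with $L^1$-initial data.
arXiv:1908.11186 (2019).

\bibitem{Winkler} M.~Winkler.
Aggregation vs.\ global diffusive behavior in the higher-dimensional
Keller--Segel model.
\emph{J. Differential Equations} 248 (2010), 2889--2905.
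\end{thebibliography}
\end{document}
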